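\documentclass{amsart}
\usepackage{a4wide,amssymb}

\def\Id{{\sf Id}}
\def\Ga{\Gamma}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SG{{\sf SG}}
\def\Ho{{\sf Ho(SG)}}
\def\CW{{\sf CW}}
\def\RF{{\sf RF}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\kk{{\mathbf k}}
\newcommand{\tp}{\otimes}
\newcommand{\Ker}{{\sf Ker}}
\newcommand{\cok}{{\sf Coker}}
\newcommand{\im}{{\sf Im}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Map}{{\sf Map}}
\let\x\times

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\begin{document}

\title{Flat 3-types and the homotopy category of square groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
Let $Q$ be a square group and let $(-)\tp Q$ be the quadratic endofunctor of
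the category of groups associated to it in \cite{square}. This functor can be
applied degreewise to Milnor's simplicial group $\Omega S^2$. The classifying
space $e(Q)=B(\Omega S^2\tp Q)$ has homotopy only in dimensions two and three,
so there is a functor
$$e:\SG\to\CW(2,3)$$
with values in the homotopy category of pointed one-connected 3-types. Baues and
Pirashvili \cite{BP} observed that each space $X=e(Q)$ is \emph{flat}. This
means that its $k$-invariant $\Ga(\pi_2X)\to\pi_3X$ factors through the quotient
$\Psi(\pi_2X)$ of $\Ga(\pi_2X)$, where
$$\Psi(A)=\Ker(A\tp A\to\Lambda^2A).$$
They conjectured that all flat 3-types arise in this way. Their main theorem
confirms this when $\pi_2X$ lies in the class $\bf A$ of direct sums of cyclic
groups, of groups in which $2$ is invertible and of groups $A$ with
$\Ext(A,Sym^2A)=0$; see also the published account \cite{BPx}. We know of no
later progress on the conjecture. Our first result proves it.

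\medskip

{\bf Theorem A}. \emph{Every flat object of $\CW(2,3)$ is isomorphic to $e(Q)$
for some square group $Q$.}

\medskip

The restriction removed here is a real one: in Section \ref{example} we exhibit
a torsion free group of rank three which is not in $\bf A$.

The paper \cite{BP} was prompted by a question of Jibladze, who asked how
exactly square groups are related to algebraic models of two stage spaces. For a
full answer one also needs to know in how many ways a 3-type can be realized,
and which maps can be realized. Call a morphism of square groups a \emph{weak
equivalence} if $e$ takes it to an isomorphism, and let $\Ho$ be the
corresponding localization of $\SG$. We determine this category.

The space $e(Q)$ comes with two additional structures. One is the homomorphism
$\Delta:\pi_2\to\pi_3$ of \cite{square}. The other is a natural involution
$\psi$. Let $\HH$ be the category of pointed spaces with involution, localized
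at those equivariant maps which are weak equivalences of the underlying spaces.
Let $S^2_-$ be the 2-sphere with the reflection in a great circle through the
base point. We call $X\in\HH$ \emph{reflective} if its underlying space is a
flat one-connected 3-type, the involution is trivial on $\pi_3X$, and every
element of $\pi_2X$ is represented by a morphism $S^2_-\to X$ of $\HH$. Let
$\RF$ be the category of pairs $(X,\Delta)$, where $X$ is reflective and
$\Delta\in\Hom(\pi_2X,\pi_3X)$. Its morphisms are the morphisms of $\HH$ which
commute with $\Delta$.

\medskip

{\bf Theorem B}. \emph{The functor $Q\mapsto(e(Q),\Delta)$ induces an
equivalence of categories $\Ho\simeq\RF$.}

\medskip

There is also a classification in terms of abelian groups alone. It involves a
secondary invariant $\beta$, which is defined in Section \ref{deltabeta}. We
write ${}_2A=\{a\in A\mid 2a=0\}$.

\medskip

{\bf Theorem C}. \emph{Weak equivalence classes of square groups correspond
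bijectively to isomorphism classes of systems $(A,B,k,\Delta,\beta)$, where $A$
and $B$ are abelian groups and
$$k:\Psi(A)\to B,\qquad\Delta:A\to B,\qquad\beta:{}_2A\to B/2B$$
are arbitrary homomorphisms.}

\medskip

These three results are contained in Theorems \ref{real}, \ref{equiv} and
\ref{class}. We also compute the morphisms of $\Ho$ and their images in
$\CW(2,3)$, and we decide which stable two stage spaces can be realized together
with a given 3-type.

The method of \cite{BP} is to fix a presquare group with the right homotopy type
and then to study the obstruction to making it a square group. We construct
instead, from a free presentation $0\to R\to F\to A\to0$, a square group $L$
with
$$\pi_2e(L)=A,\qquad\pi_3e(L)=\Psi(A)\oplus A\oplus R.$$
No obstruction occurs in this construction, and the three summands account for
$k$, $\Delta$ and $\beta$. The pushforward construction of \cite{BP} then gives
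Theorem A. In the proofs of Theorems B and C the pushforwards of $L$ play the
role of projective resolutions. The starting point for $L$ is a variant of the
square group $\Z_{nil}[S]$ of Baues, Jibladze and Pirashvili \cite{BJP}, and
$\psi$ comes from their operation $(-1)^*$.

\section{Invariants of square groups}

\subsection{The 3-type of a square group}\label{recall}
We collect some material from \cite{square} and \cite{BP}. Groups are written
additively and $[x,y]=x+y-x-y$. A \emph{square group}
$$Q=(Q_e\overset{H}\longrightarrow Q_{ee}\overset{P}\longrightarrow Q_e)$$
consists of a group $Q_e$, an abelian group $Q_{ee}$, a homomorphism $P$, and a
map $H$ whose cross-effect $(x\mid y)=H(x+y)-H(x)-H(y)$ is bilinear. The axioms
are
$$(Pa\mid x)=0=(x\mid Pa),\qquad P(x\mid y)=[x,y],\qquad PHP=2P.$$
They imply that $\im(P)$ is central and that $HP$ is additive. Morphisms are
pairs of homomorphisms $f=(f_e,f_{ee})$ commuting with $H$ and $P$. One calls
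$Q$ \emph{abelian} if the cross-effect is zero.

Put $\pi_0^Q=\cok(P)$ and $\pi_1^Q=\Ker(P)$. The class of $x\in Q_e$ in
$\pi_0^Q$ is denoted by $\bar x$, and the maps induced by $f$ on $\pi_0$ and
$\pi_1$ are denoted by $f_0$ and $f_1$. The cross-effect is a homomorphism
$\pi_0^Q\tp\pi_0^Q\to Q_{ee}$. Since $\Psi(A)$ is generated by the elements
$a\tp a$, it restricts to a homomorphism
$$k^Q:\Psi(\pi_0^Q)\to\pi_1^Q.$$

We take for $\Omega S^2$ the reduced free group on the standard simplicial
circle, and we form classifying spaces by the $\overline W$-construction. The
following facts are in \cite[4.8, 5.1, 5.8]{BP}.
\begin{enumerate}
\item[(a)] The simplicial group $\Omega S^2\tp Q$ depends functorially on the
underlying presquare group of $Q$, that is, on the data
$(Q_e,Q_{ee},HP-\Id,(-\mid-),P)$.
\item[(b)] Its Moore complex is $P:Q_{ee}\to Q_e$, placed in degrees $2$ and
$1$, naturally in these data. In particular $\pi_2e(Q)=\pi_0^Q$ and
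$\pi_3e(Q)=\pi_1^Q$.
\item[(c)] The $k$-invariant of $e(Q)$ is the composite of $k^Q$ with the
epimorphism $\Ga(\pi_0^Q)\to\Psi(\pi_0^Q)$, $\gamma(a)\mapsto a\tp a$.
\end{enumerate}
Thus $f$ is a weak equivalence iff $f_0$ and $f_1$ are isomorphisms. Since the
Moore complex detects isomorphisms and exactness, (b) also shows that
$Q\mapsto\Omega S^2\tp Q$ preserves finite products and short exact sequences.
We regard the $k$-invariant of a flat 3-type $X$ as a homomorphism
$k:\Psi(\pi_2X)\to\pi_3X$. The triple $(\pi_2X,\pi_3X,k)$ determines $X$ up to
isomorphism.

\subsection{The transformations $\Delta$ and $\beta$}\label{deltabeta}
We shall use throughout the homomorphism
$$N=2\,\Id-HP:Q_{ee}\to\pi_1^Q.$$
Its restriction to $\pi_1^Q$ is multiplication by $2$. The natural homomorphism
$\Delta=\Delta^Q:\pi_0^Q\to\pi_1^Q$ of \cite{square}, \cite[5.10]{BP} is given
by
\begin{equation}\label{delta}
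\Delta(\bar x)=(x\mid x)-NH(x).
\end{equation}

Suppose now that $2\bar x=0$, and choose $c\in Q_{ee}$ with $Pc=2x$. Then
$HPc=2H(x)+(x\mid x)$, and hence
\begin{equation}\label{beta}
2(c-H(x))=Nc+(x\mid x)\in\pi_1^Q.
\end{equation}
We let $\beta(\bar x)$ be the class of this element modulo $2\pi_1^Q$.

\begin{Le}
This defines a natural homomorphism
$\beta=\beta^Q:{}_2\pi_0^Q\to\pi_1^Q/2\pi_1^Q$.
\end{Le}

\begin{proof}
Any other choice of $(x,c)$ has the form $(x+Pa,\,c+2a+b)$ with $a\in Q_{ee}$
and $b\in\pi_1^Q$. It changes $2(c-H(x))$ by $2(Na+b)$, so $\beta$ is well
defined. If $Pc=2x$ and $Pc'=2y$, then $P(c+c'+(y\mid x))=2(x+y)$. Hence
$\beta(\bar x+\bar y)-\beta(\bar x)-\beta(\bar y)$ is represented by
$2(y\mid x)-2(x\mid y)$. This is zero because $2\bar x=0$. Naturality is clear.
\end{proof}

\begin{De}
Let $\Pi$ be the category of the systems $(A,B,k,\Delta,\beta)$ of Theorem C. A
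morphism is a pair of homomorphisms $\varphi_0:A\to A'$, $\varphi_1:B\to B'$
compatible with $k$, $\Delta$ and $\beta$. We define $\kappa:\SG\to\Pi$ by
$$\kappa(Q)=(\pi_0^Q,\pi_1^Q,k^Q,\Delta^Q,\beta^Q).$$
\end{De}

\subsection{Three constructions}\label{constr}
The first construction is the \emph{pushforward} $g_*Q$ along a homomorphism
$g:\pi_1^Q\to B$, taken from \cite[4.6, 5.8]{BP}. One has $(g_*Q)_e=Q_e$, while
$(g_*Q)_{ee}$ is the pushout of $B\leftarrow\pi_1^Q\to Q_{ee}$. The map $P$ is
extended by zero on $B$, and $H$ is composed with $Q_{ee}\to(g_*Q)_{ee}$. The
result is a square group with $\pi_0=\pi_0^Q$ and $\pi_1=B$, and the canonical
morphism $Q\to g_*Q$ induces $\Id$ and $g$. A morphism $g_*Q\to Q'$ is the same
as a morphism $f:Q\to Q'$ together with a homomorphism
$\varphi_1:B\to\pi_1^{Q'}$ such that $f_1=\varphi_1g$.

Secondly, for a subgroup $W\subset\pi_1^Q$ we define a square group $Q^W$ by
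$$Q^W_e=Q_e\x W,\quad Q^W_{ee}=Q_{ee}\oplus W,\quad H(x,b)=(H(x)-b,2b),\quad
P(a,b)=(Pa,b).$$
The axioms are immediate, and the inclusion $Q\to Q^W$ is a weak equivalence.
Since $N(a,b)=(Na+b,0)$, one has
\begin{equation}\label{QW}
N(Q^W_{ee})=N(Q_{ee})+W.
\end{equation}
We call $Q$ \emph{saturated} if $N:Q_{ee}\to\pi_1^Q$ is surjective. The choice
$W=\pi_1^Q$ gives a functor $Q\mapsto Q^+$ with saturated values and a natural
weak equivalence $i_Q:Q\to Q^+$.

Thirdly, let $Q^\circ\subset Q$ be the abelian square group with
$Q^\circ_e=\im(P)$ and $Q^\circ_{ee}=Q_{ee}$. It has $\pi_0=0$ and
$\pi_1=\pi_1^Q$. Since $H(x+Pa)=H(x)+HPa$, addition is a morphism
$$m:Q\x Q^\circ\to Q.$$
Hence a morphism $\delta:C\to Q^\circ$ can be added to a morphism $f:C\to Q$.
The same identity shows that every morphism $f':C\to Q$ with $f'_0=f_0$ has the
form $f+\delta$.

\section{The square group of a presentation}

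Let $A$ be an abelian group. We fix an exact sequence
$$0\to R\to F\to A\to0,$$
in which $F$ is free abelian on a totally ordered set $S$. Then $R$ is free as
well. The image of $x\in F$ in $A$ is written $\bar x$.

\subsection{The generators}
Let $q:A\tp A\to\Lambda^2A$ be the projection and let $j:\Lambda^2A\to A\tp A$
be given by $j(a\wedge b)=a\tp b-b\tp a$, so that $qj=2$. Define a homomorphism
$d:F\to\Psi(A)$, a bilinear map $c:F\x F\to\Lambda^2A$ and a quadratic map
$h:F\to A\tp A$ by
$$d(s)=\bar s\tp\bar s,\qquad
c(s,s')=\begin{cases}\bar s\wedge\bar s',&s>s',\\ 0,&s\le s',\end{cases}$$
$$h\Bigl(\sum n_ss\Bigr)=\sum_s\binom{n_s}2\,\bar s\tp\bar s
+\sum_{s<s'}n_sn_{s'}\,\bar s\tp\bar s'.$$
Then
\begin{equation}\label{ch}
c(x,x')-c(x',x)=\bar x\wedge\bar x',\qquad
h(x+x')-h(x)-h(x')+jc(x,x')=\bar x\tp\bar x'.
\end{equation}
Indeed, both sides of each identity are bilinear, and they agree on $S\x S$.

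Let $M_e$ be the set $F\x F\x\Lambda^2A$ with the group law
$$(x,y,\lambda)+(x',y',\lambda')=(x+x',\,y+y',\,\lambda+\lambda'+c(x,x')).$$
Put $M_{ee}=F\oplus A\oplus(A\tp A)$ and
$$H(x,y,\lambda)=(x+2y,\ \bar y,\ h(x)-d(y)+j\lambda),\qquad
P(y,a,\omega)=(0,y,q\omega).$$
For $s\in S$ we write $\tilde s=(s,0,0)\in M_e$.

\begin{Le}\label{M}
These data form a square group $M$ with $\pi_0^M=F$ and
$\pi_1^M=0\oplus A\oplus\Psi(A)$. For $x\in F$ one has
$\Delta^M(x)=(0,\bar x,0)$.
\end{Le}

\begin{proof}
By (\ref{ch}), the cross-effect of $(x,y,\lambda)$ and $(x',y',\lambda')$ is
$(0,0,\bar x\tp\bar x')$, and their commutator is $(0,0,\bar x\wedge\bar x')$.
This gives bilinearity and the first two axioms. The third one holds because
$$PHP(y,a,\omega)=P(2y,\,\bar y,\,-d(y)+jq\omega)=(0,2y,2q\omega).$$
The kernel and cokernel of $P$ can be read off from its definition. Finally
\begin{equation}\label{gens}
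H(\tilde s)=(s,0,0),\qquad PH(\tilde s)=(0,s,0),\qquad
HPH(\tilde s)=(2s,\bar s,-\bar s\tp\bar s),
\end{equation}
so (\ref{delta}) gives $\Delta^M(s)=(0,\bar s,0)$.
\end{proof}

\begin{Le}\label{Muniv}
Let $Q$ be a square group and $\varphi:A\to\pi_0^Q$ a homomorphism. For each
$s\in S$ let $x_s\in Q_e$ be a lifting of $\varphi(\bar s)$. Then there is a
unique morphism $f:M\to Q$ with $f_e(\tilde s)=x_s$ for all $s$.
\end{Le}

\begin{proof}
The group $M_e$ is generated by the elements $\tilde s$ and $PH(\tilde s)$. The
group $M_{ee}$ is generated by the elements $H(\tilde s)$, $\Delta^M(s)$ and
$(\tilde s\mid\tilde s')$. This proves uniqueness. For existence define the
homomorphism $f_{ee}$ by
$$f_{ee}(s,0,0)=H(x_s),\quad f_{ee}(0,a,0)=\Delta^Q(\varphi a),\quad
f_{ee}(0,0,a\tp a')=(\varphi a\mid\varphi a').$$
Then $Pf_{ee}$ vanishes on $\pi_1^M$. So we may put
$$f_e\Bigl(\sum n_ss,\,y,\,q\omega\Bigr)=\sum n_sx_s+Pf_{ee}(y,0,\omega),$$
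where the sum in $Q_e$ is taken in increasing order of $s$. Commutators in $Q_e$
are central, and therefore
$$\sum n_sx_s+\sum n'_sx_s=\sum(n_s+n'_s)x_s+\sum_{s>s'}n_sn'_{s'}[x_s,x_{s'}].$$
By the definition of $c$ this shows that $f_e$ is a homomorphism. By
construction $f$ commutes with $P$ and with the cross-effect. It follows that
$Hf_e-f_{ee}H$ is a homomorphism. It vanishes on $\tilde s$. It also vanishes on
$PH(\tilde s)$, since by (\ref{gens}) and (\ref{delta})
$$f_{ee}HPH(\tilde s)=2H(x_s)+\Delta^Q(\bar x_s)-(x_s\mid x_s)=HPH(x_s).$$
Hence it is zero.
\end{proof}

\subsection{The relations}
The elements $(r,0,\lambda)$ with $r\in R$ form a central subgroup of $M_e$, and
their cross-effects with all elements of $M_e$ vanish. As $R$ is free abelian,
we can choose a homomorphism
$$t:R\to M_e\quad\text{of the form}\quad t(r)=(r,0,\lambda_r).$$
The map $Ht$ is additive, so
$$\phi(r)=2t(r)-PHt(r)$$
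defines a homomorphism from $R$ to the centre of $M_e$. Cross-effects with
$\phi(r)$ vanish too. Moreover, by (\ref{delta}) and Lemma \ref{M},
$$H\phi(r)=NHt(r)=-\Delta^M(r)=0.$$
Therefore $H$ is constant on the cosets of $\phi(R)$. We define
$$L_e=M_e/\phi(R),\qquad L_{ee}=M_{ee}\oplus R,$$
and we denote the inclusion of the second summand by $u:R\to L_{ee}$. The map
$H:L_e\to M_{ee}\subset L_{ee}$ is induced from $M$, and
$$P(a+u(r))=Pa+t(r),\qquad a\in M_{ee},\ r\in R.$$

\begin{Pro}\label{L}
These data form a square group $L$ with $\pi_0^L=A$, and
$$(k^L,\Delta^L,Nu):\Psi(A)\oplus A\oplus R\to\pi_1^L$$
is an isomorphism.
\end{Pro}

\begin{proof}
Since $t(R)$ is central and has zero cross-effects, the only axiom left to check
is $PHPu(r)=2Pu(r)$. It says that $\phi(r)=0$ in $L_e$. The projection
$M_e\to\pi_0^M=F$ takes $t(r)$ to $r$ and $\phi(r)$ to $2r$, so
$\pi_0^L=F/R=A$.

Let $a+u(r)\in\pi_1^L$. Then for some $r'\in R$ one has
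$$Pa+t(r)=2t(r')-PHt(r')$$
in $M_e$. Projecting to $F$ we find $r=2r'$, and consequently $P(a+Ht(r'))=0$ in
$M_e$. Since $Nu(r')=u(2r')-Ht(r')$, it follows that
$$a+u(r)=(a+Ht(r'))+Nu(r')\in\pi_1^M+Nu(R).$$
The $R$-component of $Nu(r')$ is $2r'$, and $R$ is torsion free. So $Nu$ is
injective and the sum is direct. By Lemma \ref{M} the map $(k^L,\Delta^L)$ is an
isomorphism onto $\pi_1^M$.
\end{proof}

From now on we write a homomorphism $g:\pi_1^L\to B$ as a triple
$(k,\Delta,\rho)$, with $k:\Psi(A)\to B$, $\Delta:A\to B$ and $\rho:R\to B$. The
square groups $g_*L$ will be called \emph{standard}.

\begin{Le}\label{Luniv}
Let $Q$ be a square group.

{\rm i)} The extensions of a morphism $f:M\to Q$ to $L$ correspond bijectively,
by composition with $u$, to the homomorphisms $u':R\to Q_{ee}$ with $Pu'=f_et$.

{\rm ii)} Every homomorphism $A\to\pi_0^Q$ is induced by a morphism $L\to Q$.

{\rm iii)} There is a weak equivalence $C\to Q$ with $C$ standard.
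\end{Le}

\begin{proof}
i) The condition on $u'$ is necessary. If it holds, then
$f_e\phi=(2P-PHP)u'=0$, so $f_e$ descends to $L_e$.

ii) Take $f:M\to Q$ as in Lemma \ref{Muniv}. Then $f_et(R)\subset\im(P)$, and a
lifting $u'$ exists because $R$ is free.

iii) Let $A=\pi_0^Q$ and choose $f:L\to Q$ with $f_0=\Id$. The induced morphism
$(f_1)_*L\to Q$ is the identity on $\pi_0$ and $\pi_1$.
\end{proof}

\subsection{An abelian square group $V$}\label{V}
Let $C_2=\{1,\psi\}$ be the group of order two, and write
$F[C_2]=F\oplus\psi F$. We put
$$V_e=F[C_2]/(1-\psi)R,\qquad V_{ee}=F\oplus R,$$
$$H(x+\psi y)=(x+y,0),\qquad P(x,r)=x+\psi x+r.$$
Here $PH=1+\psi$ and $\psi P=P$, so $V$ is an abelian square group. One has
$\pi_0^V=A$, and $\pi_1^V$ consists of the elements $N(0,r)=(-r,2r)$. We use
these to identify $\pi_1^V$ with $R$.

By Lemmas \ref{Muniv} and \ref{Luniv} there is a morphism
$$p:L\to V,\qquad p_e(\tilde s)=s,\qquad p_{ee}u(r)=(0,r).$$
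Indeed, $p_et(r)=r$ because $V$ is abelian. One has $p_0=\Id$. Since $k^V$ and
$\Delta^V$ vanish, $p_1=(0,0,\Id_R)$.

For $\rho:R\to B$ we define $\hat\rho:{}_2A\to B/2B$ by
$\hat\rho(\bar x)=\rho(2x)$, where $x\in F$ and $2x\in R$. For such an $x$ one
may take $c=(0,2x)$ in (\ref{beta}), which gives the element
$(-2x,4x)=N(0,2x)$. Thus
\begin{equation}\label{betaV}
\rho\,\beta^V=\hat\rho.
\end{equation}
We call $\rho$ \emph{negligible} if $\rho=v|_R+2w$ for some homomorphisms
$v:F\to B$ and $w:R\to B$.

\begin{Le}\label{negl}
The homomorphism $\Hom(R,B)\to\Hom({}_2A,B/2B)$, $\rho\mapsto\hat\rho$, is
surjective. Its kernel consists of the negligible homomorphisms.
\end{Le}

\begin{proof}
The map $\bar x\mapsto2x$ gives an exact sequence $0\to{}_2A\to R/2R\to F/2F$ of
vector spaces over $\Z/2\Z$. Apply the exact functor $\Hom(-,B/2B)$ to it. Then
use that $\Hom(E/2E,B/2B)=\Hom(E,B)/2\Hom(E,B)$ for a free abelian group $E$.
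\end{proof}

\subsection{Realization of flat 3-types}

\begin{The}\label{real}
Every object $(A,B,k,\Delta,\beta)$ of $\Pi$ is isomorphic to $\kappa(C)$ for a
standard square group $C$. In particular, an object of $\CW(2,3)$ is isomorphic
to some $e(Q)$ iff it is flat.
\end{The}

\begin{proof}
For $\rho:R\to B$ let $C_\rho=(k,\Delta,\rho)_*L$. By Proposition \ref{L} and
naturality, the first four invariants of $C_\rho$ are $A$, $B$, $k$ and
$\Delta$. By (b) and (c) of Section \ref{recall} this already proves the second
assertion. Further, $\beta^{C_\rho}=(k,\Delta,\rho)\beta^L$ and
$(0,0,\rho)\beta^L=\rho p_1\beta^L=\rho\beta^V$. So (\ref{betaV}) yields
\begin{equation}\label{betaC}
\beta^{C_\rho}=\beta^{C_0}+\hat\rho.
\end{equation}
By Lemma \ref{negl} this equals $\beta$ for a suitable $\rho$.
\end{proof}

\subsection{Simultaneous realization of stable two stage spaces}
Let $n\geq3$. The Postnikov section of $B(\Omega S^n\tp Q)$ with homotopy in
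dimensions $n$ and $n+1$ is an object $\underline e_n(Q)$ of the homotopy
category $\CW(n,n+1)$ of such spaces. By \cite[4.3, 4.10]{BP} its homotopy
groups are $\pi_0^Q$ and $\pi_1^Q/N(Q_{ee})$, and its $k$-invariant is induced
by $a\mapsto k^Q(a\tp a)$. So we have to find the possible subgroups
$N(Q_{ee})$.

\begin{The}\label{stable}
Let $(A,B,k,\Delta,\beta)\in\Pi$ and let $W\subset B$ be a subgroup. There is a
square group $Q$ with these invariants and with $N(Q_{ee})=W$ iff $2B\subset W$
and, modulo $W$,
$$k(a\tp a)\equiv\Delta(a)\quad(a\in A),\qquad
\beta(a)\equiv\Delta(a)\quad(a\in{}_2A).$$
\end{The}

\begin{proof}
Necessity follows from $N|_B=2$ and from (\ref{delta}) and (\ref{beta}).
Conversely, assume the conditions. The group $(C_\rho)_{ee}$ is generated by
$B$, the values of $H$ and the values of $u$. By (\ref{delta}) the map $N$ takes
all of these into $W$, provided $\rho(R)\subset W$. For $\rho=0$ it now follows
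from (\ref{beta}) that $\beta^{C_0}(a)\equiv k(a\tp a)$ modulo $W$. Hence
$\beta-\beta^{C_0}$ has values in $W/2B$. Lift it to a homomorphism
${}_2A\to W/2W$ and apply Lemma \ref{negl} to the group $W$. By (\ref{betaC})
this produces $\rho:R\to W$ with $\beta^{C_\rho}=\beta$. By (\ref{QW}) the
square group $Q=(C_\rho)^W$ has the required properties.
\end{proof}

\begin{Co}\label{pairs}
Let $X$ be a flat 3-type with invariants $(A,B,k)$ and let $Y\in\CW(n,n+1)$. The
following conditions are equivalent.

{\rm i)} There is a square group $Q$ with $e(Q)\cong X$ and
$\underline e_n(Q)\cong Y$.

{\rm ii)} There is a subgroup $W$ with $2B\subset W\subset B$ such that the map
$\bar k:A\to B/W$, $a\mapsto k(a\tp a)$, lifts to a homomorphism $A\to B$, and
the invariants of $Y$ are isomorphic to $(A,B/W,\bar k)$.
\end{Co}

\begin{proof}
If i) holds, take $W=N(Q_{ee})$ and the lifting $\Delta^Q$. If ii) holds, apply
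Theorem \ref{stable} with $\Delta$ the given lifting and with $\beta$ induced by
$\Delta$.
\end{proof}

There is a natural epimorphism $\epsilon:\Psi(A)\to A/2A$ with
$\epsilon(a\tp a)=a$, see \cite[2.3]{BP}. Taking $W=0$ and a $k$ which factors
through $\epsilon$, one recovers the stable realization theorem of
\cite[5.9]{BP}: every $Y$ with $2\pi_{n+1}Y=0$ is of the form
$\underline e_n(Q)$.

\subsection{A group outside the class $\bf A$}\label{example}
For each $A\in\bf A$ the projection $A\to A/2A$ lifts through $\epsilon$ to a
homomorphism $\chi:A\to\Psi(A)$. Indeed, this property passes to direct sums.
For a cyclic group one takes $\chi(1)=1\tp1$, and if $2$ is invertible one takes
$\chi=0$. If $\Ext(A,Sym^2A)=0$, then there is a map $\sigma:A\to Sym^2A$ with
$\sigma(a+b)=\sigma(a)+\sigma(b)+ab$. In this case one takes
$\chi(a)=a\tp a-\nu\sigma(a)$, where $\nu(ab)=a\tp b+b\tp a$.

To obtain a group without this property we use the classical description of
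torsion free groups by $p$-adic parameters. Let $\alpha_1,\alpha_2$ be elements
of the ring $\Z_2$ of $2$-adic integers which are algebraically independent over
$\Q$. Define $\ell:\Q_2^3\to\Q_2^2$ by
$\ell(y)=(y_1-\alpha_1y_3,\ y_2-\alpha_2y_3)$ and put
$$A=\{y\in\Q^3\mid\ell(y)\in\Z_2^2\}.$$

\begin{Pro}
For this group no lifting $\chi$ exists. Hence $A\notin\bf A$.
\end{Pro}

\begin{proof}
Suppose that $\chi$ exists. It extends to a linear map, defined over $\Q$, from
$\Q_2^3$ to the symmetric tensors on $\Q_2^3$. Put $\mu=(\ell\tp\ell)\chi$; its
values are symmetric $2\x2$ matrices. For $a\in A$ the matrix $\mu(a)$ has
entries in $\Z_2$, and its diagonal is congruent to $\ell(a)$ modulo $2$. The
vector $\alpha=(\alpha_1,\alpha_2,1)$ spans $\Ker(\ell)$, and it is a $2$-adic
limit of integral vectors $a_i\in2^iA$. Hence $\mu(\alpha)=0$.

Consider $\Theta(y,\xi)=(\xi\tp\xi)\chi(y)$, where $\xi$ is a linear form. This
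is a polynomial of bidegree $(1,2)$ with rational coefficients, and it vanishes
when $y=\alpha$ and $\xi(\alpha)=0$. By algebraic independence and homogeneity
it vanishes on the dense part $y_3\neq0$ of the irreducible quadric $\xi(y)=0$.
So it is divisible by $\xi(y)$. This means that $\chi(y)=y\tp b+b\tp y$ for some
$b\in\Q^3$. Write $\ell(b)=(b_1,b_2)$. The off-diagonal entry of $\mu(1,0,0)$ is
$b_2$, so $b_2\in\Z_2$. But the second diagonal entry of $\mu(0,1,0)$ is $2b_2$,
and it has to be odd. This is a contradiction.
\end{proof}

Thus the flat 3-type with invariants $(A,\Psi(A),\Id)$ is realized by Theorem
\ref{real}, but by Corollary \ref{pairs} no realization has
$N(Q_{ee})=\Ker(\epsilon)$.

\section{Square groups and 3-types with involution}

Abelian groups are regarded as trivial $C_2$-modules, and $A^-$ denotes $A$ with
$\psi$ acting by $-1$. We write $\Ext^*_{C_2}$ for the Ext groups over
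$\Z[C_2]$.

\subsection{Some Ext groups}\label{ext}
The tensor product of $R\to F$ with the periodic resolution of $\Z^-$ is a free
resolution $\PP$ of $A^-$. One has $\PP_0=F[C_2]$ and
$\PP_n=F[C_2]\oplus R[C_2]$ for $n\geq1$. The first differentials are
\begin{align*}
\partial_1(x,r)&=(1+\psi)x+r,\\
\partial_2(x,r)&=((1-\psi)x-r,\ (1+\psi)r),\\
\partial_3(x,r)&=((1+\psi)x+r,\ (1-\psi)r).
\end{align*}
A cochain of positive degree with values in an abelian group $B$ is a pair in
$\Hom(F,B)\oplus\Hom(R,B)$. Cohomology classes are denoted by square brackets.

\begin{Le}\label{extlemma}
{\rm i)} The $1$-cocycles are the pairs $(v,w)$ with $v|_R=2w$. The
$1$-coboundaries are the pairs $(2z,z|_R)$ with $z:F\to B$. Moreover
$$\Ext^1_{C_2}(A^-,B)\cong\Hom(A/2A,B/2B)\oplus\Hom({}_2A,{}_2B).$$

{\rm ii)} The $2$-cocycles are the pairs $(v,\rho)$ with $2v=0$ and $v|_R=0$.
The $2$-coboundaries are the pairs $(0,\rho)$ with $\rho$ negligible. The
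restriction of $[v,\rho]$ along $\bar s:\Z^-\to A^-$ is
$v(s)\in{}_2B=\Ext^2_{C_2}(\Z^-,B)$.
\end{Le}

\begin{proof}
Everything except the displayed isomorphism is read off from the differentials.
The same $1$-cocycles and $1$-coboundaries are obtained from the free complex
$R\to F\oplus R\to F$ which represents $A\tp^{\mathbf L}\Z/2\Z$. By adjunction,
$\Ext^1_{C_2}(A^-,B)$ is therefore the group of morphisms
$$A\tp^{\mathbf L}\Z/2\Z\to{\mathbf R}\Hom(\Z/2\Z,B)[1]$$
in the derived category of the field $\Z/2\Z$. The homology of these complexes
lies in degrees $0$ and $1$. It is $A/2A$, ${}_2A$ for the first one and $B/2B$,
${}_2B$ for the second one.
\end{proof}

Both Ext groups are killed by $2$, so sign conventions for their elements do not
matter. Let $x\mapsto|x|$ be the augmentation, which sends $\psi$ to $1$. The
maps
\begin{equation}\label{comparison}
\PP_0\to V_e,\ \ x\mapsto x,\qquad
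\PP_1\to V_{ee},\ \ (x,r)\mapsto(|x|,|r|)
\end{equation}
are compatible with $\partial_1$ and $P$. The second one sends $\partial_2(x,r)$
to $(-|r|,2|r|)$. Hence the exact sequence of $C_2$-modules
\begin{equation}\label{yoneda}
0\to R\to V_{ee}\overset{P}\longrightarrow V_e\to A^-\to0
\end{equation}
has the class $[0,\Id_R]\in\Ext^2_{C_2}(A^-,R)$.

\subsection{Equivariant $k$-invariants}
We need the usual Postnikov theory, carried out in $\HH$; compare
\cite[Chapter VI]{GJ}. For a $C_2$-module $E$, the morphisms from $X$ to
$K(E,n)$ in $\HH$ form the reduced Borel cohomology group
$\tilde H^n_{C_2}(X;E)$. This is the group of morphisms from the reduced chain
complex of $X$ to $E[n]$ in the derived category of $C_2$-modules. The homology
groups of $K(A,2)$ in dimensions $2$, $3$, $4$ are $A$, $0$, $\Ga(A)$, see
\cite{EM}. Truncating the chain complex therefore gives a natural isomorphism
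and a natural exact sequence
\begin{gather}
\Ext^1_{C_2}(A^-,B)\cong\tilde H^3_{C_2}(K(A^-,2);B),\label{H3}\\
0\to\Ext^2_{C_2}(A^-,B)\to\tilde H^4_{C_2}(K(A^-,2);B)\to\Hom(\Ga(A),B).
\label{H4}
\end{gather}

Say that $X\in\HH$ is \emph{of type $(A,B)$} if it is a one-connected 3-type
with $\pi_2X=A^-$ and $\pi_3X=B$. The homotopy cofibre of the Postnikov map
$p_X:X\to K(A^-,2)$ is then $3$-connected with $H_4=B$. Its fundamental class
restricts to a class
$$\kk(X)\in\tilde H^4_{C_2}(K(A^-,2);B),$$
and $X$ is isomorphic in $\HH$ to the homotopy fibre of
$\kk(X):K(A^-,2)\to K(B,4)$. The image of $\kk(X)$ in $\Hom(\Ga(A),B)$ is the
ordinary $k$-invariant. If a morphism $X\to X'$ induces $\varphi_0$ on $\pi_2$
and $\varphi_1$ on $\pi_3$, then
\begin{equation}\label{natk}
\varphi_0^*\kk(X')=\varphi_{1*}\kk(X).
\end{equation}

The reduced chain complex of $S^2_-$ is quasi-isomorphic to $\Z^-[2]$. So an
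element $a\in A$ is the same as a morphism $S^2_-\to K(A^-,2)$. It is
represented by a morphism $S^2_-\to X$ iff the class
\begin{equation}\label{sphere}
a^*\kk(X)\in\tilde H^4_{C_2}(S^2_-;B)=\Ext^2_{C_2}(\Z^-,B)={}_2B
\end{equation}
vanishes. Note also that the involution of a reflective space acts on $\pi_2$ by
$-1$, so such a space is of type $(\pi_2X,\pi_3X)$.

\subsection{The involution on $e(Q)$}
For a square group $Q$ and $x\in Q_e$ put
$$\psi(x)=-x+PH(x).$$
This is the map $(-1)^*$ of \cite{BJP}. It is a homomorphism, because
$P(x\mid y)=[x,y]$. From $PHP=2P$ one gets $\psi P=P$ and then $\psi^2=\Id$.
Also $(\psi x\mid\psi y)=(x\mid y)$. So $\psi$ and the identity of $Q_{ee}$ form
an involution of the underlying presquare group. By (a) and (b) of Section
\ref{recall} it makes $e(Q)$ a space with involution, of type
$(\pi_0^Q,\pi_1^Q)$, naturally in $Q$. We abbreviate $\kk(e(Q))$ to $\kk(Q)$.

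If $Q$ is abelian, then $e(Q)$ is a simplicial $C_2$-module. It corresponds to
the complex $Q_{ee}\to Q_e$ placed in degrees $3$ and $2$. Hence $\kk(Q)$ lies
in the subgroup $\Ext^2_{C_2}$ of (\ref{H4}) and is the Yoneda class of this
complex. On $V_e$ the involution $\psi$ is the one of Section \ref{V}. So
(\ref{yoneda}) shows that for any $\rho:R\to B$
\begin{equation}\label{kV}
(0,0,\rho)_*\kk(L)=\rho_*\kk(V)=[0,\rho].
\end{equation}

\begin{Le}\label{reflective}
For every square group $Q$ the space $e(Q)$ is reflective.
\end{Le}

\begin{proof}
Only the condition on $\pi_2$ remains to be proved. Let $L$ be the square group
of the presentation $A=F=\Z$, $R=0$. By Proposition \ref{L} the group
$\pi_1^L\cong\Z^2$ has no $2$-torsion. So the class (\ref{sphere}) vanishes, and
the generator of $\pi_2e(L)$ is represented by a morphism $S^2_-\to e(L)$. By
Lemma \ref{Luniv} every element of $\pi_0^Q$ is the image of this generator
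under some morphism $L\to Q$.
\end{proof}

We thus have a functor
$$\tilde e:\Ho\to\RF,\qquad\tilde e(Q)=(e(Q),\Delta^Q).$$

Let $X$ be of type $(A,B)$ and let $Q$ have $\pi_0^Q=A'$, $\pi_1^Q=B'$. Then
$e(Q^\circ)\cong K(B',3)$ in $\HH$. By (\ref{H3}) we may view
$\xi\in\Ext^1_{C_2}(A^-,B')$ as a morphism $K(A^-,2)\to e(Q^\circ)$. For a
morphism $f:X\to e(Q)$ we put
$$f+\xi=e(m)\circ(f,\ \xi p_X).$$

\begin{Le}\label{action}
This is a free action of $\Ext^1_{C_2}(A^-,B')$ on $\HH(X,e(Q))$. Two morphisms
lie in the same orbit iff they induce the same maps on $\pi_2$ and $\pi_3$.
\end{Le}

\begin{proof}
The simplicial subgroup $\Omega S^2\tp Q^\circ$ of $\Omega S^2\tp Q$ is central,
because $m$ is a morphism. Hence $e(Q)\to e(Q/Q^\circ)=K(A'^-,2)$ is an
equivariant principal fibration with group $e(Q^\circ)$. The derived space of
pointed equivariant maps from $X$ to the base has homotopy groups
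$\tilde H^{2-i}_{C_2}(X;A'^-)$. So it is homotopy discrete, with set of
components $\Hom(A,A')$. It follows that the morphisms $X\to e(Q)$ with a given
effect on $\pi_2$, if there are any, form a torsor under
$\tilde H^3_{C_2}(X;B')$. Acting by a class changes the effect on $\pi_3$ by the
homomorphism $B\to B'$ which this class induces. It remains to use the exact
sequence
$$0\to\tilde H^3_{C_2}(K(A^-,2);B')\to\tilde H^3_{C_2}(X;B')\to\Hom(B,B'),$$
which comes from the cofibre sequence of $p_X$.
\end{proof}

\subsection{Realization of maps}
In this subsection $C=g_*L$ is a standard square group with
$g=(k,\Delta,\rho):\pi_1^L\to B$, and $Q$ is a saturated square group with
$\pi_0^Q=A'$ and $\pi_1^Q=B'$.

For homomorphisms $z:F\to Q_{ee}$ and $w:R\to B'$, the formulas
\begin{equation}\label{deltazw}
x+\psi y\mapsto Pz(x+y),\qquad(x,r)\mapsto HPz(x)+z(r)+w(r)
\end{equation}
define a morphism $V\to Q^\circ$. Let $\delta(z,w):L\to Q^\circ$ be its
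composite with $p$. It sends $\tilde s$ to $Pz(s)$ and $u(r)$ to $z(r)+w(r)$. On
$\pi_1$ it induces
\begin{equation}\label{delta1}
\delta(z,w)_1=(0,\,0,\,Nz|_R+2w).
\end{equation}
Every morphism $\delta:L\to Q^\circ$ is of this form. To see this, choose $z$
with $Pz(s)=\delta_e(\tilde s)$. Since $Q^\circ$ is abelian,
$P\delta_{ee}u=\delta_et=Pz|_R$. So $w=\delta_{ee}u-z|_R$ has values in $B'$,
and $\delta=\delta(z,w)$ by the uniqueness statements in Lemmas \ref{Muniv} and
\ref{Luniv}.

\begin{Pro}\label{exist}
Let $\varphi_0:A\to A'$ and $\varphi_1:B\to B'$ be homomorphisms compatible with
$k$ and $\Delta$. The following conditions on the pair $(\varphi_0,\varphi_1)$
are equivalent.

{\rm i)} It is induced by a morphism of square groups $C\to Q$.

{\rm ii)} It is compatible with $\beta$.

{\rm iii)} It is induced by a morphism $e(C)\to e(Q)$ of $\HH$.
\end{Pro}

\begin{proof}
Clearly i) implies ii) and iii). By Lemma \ref{Luniv} there is $f:L\to Q$ with
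$f_0=\varphi_0$. Compatibility with $k$ and $\Delta$ means that
$f_1-\varphi_1g=(0,0,\eta)$ for some $\eta:R\to B'$. By naturality of $\beta$
and (\ref{betaV}),
$$\beta^Q\varphi_0-\varphi_1\beta^C=(f_1-\varphi_1g)\beta^L=\hat\eta.$$
In the same way (\ref{natk}) and (\ref{kV}) give
$$\varphi_0^*\kk(Q)-\varphi_{1*}\kk(C)=(f_1-\varphi_1g)_*\kk(L)=[0,\eta].$$
By Lemmas \ref{negl} and \ref{extlemma}, each of ii) and iii) therefore implies
that $\eta$ is negligible, say $\eta=v|_R+2w$. As $Q$ is saturated and $F$ is
free, $v=Nz$ for some $z:F\to Q_{ee}$. By (\ref{delta1}) the morphism
$f+\delta(-z,-w)$ induces $\varphi_0$ and $\varphi_1g$. So it extends to a
morphism $g_*L\to Q$ inducing $(\varphi_0,\varphi_1)$.
\end{proof}

\begin{Pro}\label{unique}
Let $f:C\to Q$ be a morphism of square groups.

{\rm i)} For each $\xi\in\Ext^1_{C_2}(A^-,B')$ there is a morphism $f':C\to Q$
with $e(f')=e(f)+\xi$ in $\HH$.

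{\rm ii)} If $f':C\to Q$ satisfies $e(f')=e(f)$ in $\HH$, then $f'=f$ in $\Ho$.
\end{Pro}

\begin{proof}
The morphisms $f'$ with $f'_0=f_0$ and $f'_1=f_1$ are the sums $f+\delta$, where
$\delta:C\to Q^\circ$ vanishes on $\pi_1$. Such a $\delta$ is the same as a
morphism $\delta(z,w):L\to Q^\circ$ with $Nz|_R+2w=0$. We claim that
\begin{equation}\label{difference}
e(f+\delta)=e(f)+[-Nz,w].
\end{equation}
Let $\bar V$ be the pushforward of $V$ along $\pi_1^V\to0$. Then $\delta$
factors as $C\to\bar V\to Q^\circ$. The first arrow induces the Postnikov map
$e(C)\to e(\bar V)\cong K(A^-,2)$. The second arrow induces a map of simplicial
$C_2$-modules. By (\ref{comparison}) and (\ref{deltazw}), its class in
$\Ext^1_{C_2}(A^-,B')$ is represented by the chain map from $\PP$ to the complex
$Q_{ee}\to\im(P)$ which is given in degrees $0$ and $1$ by
$$x\mapsto Pz|x|,\qquad(x,r)\mapsto HPz|x|+z|r|+w|r|.$$
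Subtract the null-homotopic chain map defined by the homotopy
$\PP_0\to Q_{ee}$, $x\mapsto z|x|$. The result is zero in degree $0$. In degree
$1$ it is $(x,r)\mapsto-Nz|x|+w|r|\in B'$. This proves (\ref{difference}).

i) Write $\xi=[v,w]$ and choose $z$ with $Nz=-v$, which is possible because $Q$
is saturated. Then $Nz|_R+2w=0$, and (\ref{difference}) applies.

ii) Write $f'=f+\delta$ as above. By (\ref{difference}) and Lemma \ref{action}
the class $[-Nz,w]$ is zero. So $(-Nz,w)=(2z',z'|_R)$ for some $z':F\to B'$.
Replacing $(z,w)$ by $(z+z',\,w-z'|_R)$ does not change $\delta$. Hence we may
assume that $Nz=0$ and $w=0$.

Let $K$ be the abelian square group with $K_e=K_{ee}=\Ker(N)\subset Q_{ee}$,
$P=\Id$ and $H=2$. It has $\pi_0=\pi_1=0$, and $K^\circ=K$. There is a morphism
$\iota:K\to Q^\circ$, where $\iota_e$ is the restriction of $P$ and $\iota_{ee}$
is the inclusion. Formula (\ref{deltazw}), applied to $K$ and the pair $(z,0)$,
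gives a morphism $L\to K$. It extends to $\zeta:C\to K$, and
$\iota\zeta=\delta$. Thus $f$ and $f'$ are the composites of
$(f,\zeta):C\to Q\x K$ with the projection to $Q$ and with
$m\circ(\Id\x\iota)$, respectively. These last two morphisms are retractions of
the weak equivalence $Q\to Q\x K$. So they coincide in $\Ho$.
\end{proof}

\subsection{The homotopy category of square groups}

\begin{The}\label{equiv}
The functor $\tilde e:\Ho\to\RF$ is an equivalence of categories.
\end{The}

\begin{proof}
Fix a standard square group $C$. For an arbitrary square group $Q$ let
$\Sigma(Q)$ be the set of those morphisms $C\to Q$ of $\Ho$ which have the form
$i_Q^{-1}f$ with $f:C\to Q^+$ in $\SG$. The map
$$\tilde e:\Sigma(Q)\to\RF(\tilde e(C),\tilde e(Q))$$
is surjective by Proposition \ref{exist}, Lemma \ref{action} and Proposition
\ref{unique} i). It is injective by Proposition \ref{unique} ii). Since $i$ is
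natural, composition with a morphism $Q\to Q'$ of $\SG$ carries $\Sigma(Q)$ into
$\Sigma(Q')$. For a weak equivalence this map is bijective, because it is so
after applying $\tilde e$. Hence the sets $\Sigma(Q)$ are also stable under
composition with inverses of weak equivalences. As $\Id_C\in\Sigma(C)$, they
contain all morphisms of $\Ho$ with source $C$. By Lemma \ref{Luniv} iii) we
conclude that $\tilde e$ is full and faithful.

Now let $(X,\Delta)\in\RF$, where $X$ is of type $(A,B)$ with ordinary
$k$-invariant $k:\Psi(A)\to B$. Put $C_\rho=(k,\Delta,\rho)_*L$. By (\ref{natk})
and (\ref{kV}),
$$\kk(C_\rho)=(k,\Delta,\rho)_*\kk(L)=\kk(C_0)+[0,\rho].$$
The spaces $X$ and $e(C_0)$ have the same ordinary $k$-invariant. So by
(\ref{H4}) the difference $\kk(X)-\kk(C_0)$ is a class
$[v,\rho]\in\Ext^2_{C_2}(A^-,B)$. Both spaces are reflective, so for both of
them the classes (\ref{sphere}) vanish. Lemma \ref{extlemma} ii) now gives
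$v(s)=0$ for all $s\in S$. Therefore $\kk(X)=\kk(C_\rho)$. It follows that there
is an isomorphism $X\cong e(C_\rho)$ in $\HH$ which is the identity on $A$ and
$B$. It is an isomorphism $(X,\Delta)\cong\tilde e(C_\rho)$.
\end{proof}

\begin{The}\label{class}
The functor $\kappa:\Ho\to\Pi$ is essentially surjective and full, and it
reflects isomorphisms. Hence it is bijective on isomorphism classes. For square
groups $Q$ and $Q'$ put $A=\pi_0^Q$ and $B'=\pi_1^{Q'}$. Then the morphisms
$Q\to Q'$ of $\Ho$ lying over a given morphism of $\Pi$ form a torsor under
$$\Hom(A/2A,B'/2B')\oplus\Hom({}_2A,{}_2B').$$
\end{The}

\begin{proof}
Essential surjectivity is Theorem \ref{real}. For fullness we may take the
source standard and the target saturated, and then Proposition \ref{exist}
applies. A morphism of $\RF$ which is bijective on homotopy groups is
invertible, so $\kappa$ reflects isomorphisms by Theorem \ref{equiv}. The last
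assertion follows from Theorem \ref{equiv} and Lemmas \ref{action} and
\ref{extlemma}.
\end{proof}

We finish by returning to the original functor $e$, which forgets both $\psi$
and $\Delta$.

\begin{Co}
A morphism $f:e(Q)\to e(Q')$ of $\CW(2,3)$ comes from a morphism $Q\to Q'$ of
$\Ho$ iff it commutes with $\Delta$ and satisfies $f\psi=\psi f$ in $\CW(2,3)$.
In that case its preimages form a torsor under
$\Z/2\Z\tp\Hom(\pi_0^Q,\pi_1^{Q'})$.
\end{Co}

\begin{proof}
The conditions are necessary by naturality. Assume that they hold, and put
$E=\Hom(\pi_0^Q,\pi_1^{Q'})$. Let $Y$ be the component of $f$ in the pointed
mapping space $\Map_*(e(Q),e(Q'))$. It is invariant under conjugation by $\psi$.
By Theorem \ref{equiv}, the preimages of $f$ are the components of the space of
homotopy fixed points of $Y$.

The principal fibration used in Lemma \ref{action} shows that $Y$ is a $K(E,1)$
and that $\psi$ acts on $E$ by $-1$. So the fundamental group of the Borel
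construction of $Y$ is an extension of $C_2$ by $E^-$. The components in
question are the $E$-conjugacy classes of splittings of this extension. Let
$o\in H^2(C_2;E^-)={}_2E$ be its class.

Represent $a\in\pi_0^Q$ by a morphism $S^2_-\to e(Q)$ of $\HH$. Restriction
along it maps $Y$ equivariantly to the component of $f_*(a)$ in
$\Map_*(S^2_-,e(Q'))$. On fundamental groups this map is evaluation at $a$. So
$o(a)$ is the class of the corresponding extension for the latter component.
That component has a homotopy fixed point by Lemma \ref{reflective}, and hence
$o(a)=0$. Thus $o=0$, and the classes of splittings form a torsor under
$H^1(C_2;E^-)=E/2E$.
\end{proof}

\end{document}
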